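# A short proof of the Brownian approximation rates for Poisson integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besançon, Coutin, Decreusefond and Moyal bound, in three distances on path space, the rate at which a normalized Poisson integral converges to a time-changed Brownian motion. We derive these bounds from one explicit coupling. Its analysis consists of an integration by parts on the line and a geometric series, and uses no limit theorem or earlier coupling estimate. Two of the bounds, as printed, fail for very singular intensities. We prove them in every case in which they are true.

## 1. Introduction

### 1.1. The theorem

Fix $T>0$ and an integrable function $r:[0,T]\to[0,\infty)$, and put $\gamma(t)=\int_0^t r$. Let $\mathcal N$ be a Poisson measure on $[0,T]\times\mathbb R_+$ with intensity $n\,ds\,dz$. We compare

$$
R_n(t)=\frac{\mathcal N\{(s,z):s\le t,\ z\le r(s)\}-n\gamma(t)}{\sqrt n}
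\qquad\text{with}\qquad Z=B\circ\gamma,
$$

where $B$ is a standard Brownian motion.

For a path $x$ on $[0,T]$, write $\|x\|$ for its supremum norm and $|x|_2$ for its $L^2[0,T]$ norm. Write $\Xi_nx$ for its affine interpolation on the grid $\{iT/n\}$. For a random variable, $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm.

The three distances of [1] have the form $\sup_F(\mathbb EF(X)-\mathbb EF(Y))$.

- For $\mathfrak K$, the functional $F$ is measurable and $1$-Lipschitz for $\|\cdot\|$.
- For $\mathfrak F^\pi$, in addition, $F$ depends only on the values of the path on a partition $\pi$. The mesh of $\pi$ is denoted $|\pi|$.
- For $\mathfrak J$, the functional $F$ is $1$-Lipschitz and twice Gross–Sobolev differentiable, and for all Cameron–Martin paths $g,h,k$,
$$
|\langle\nabla^2F(x+g)-\nabla^2F(x),h\otimes k\rangle|\le\|g\|\,|h|_2\,|k|_2. \tag{1}
$$

The main result of [1], Theorem 4.7, says that $R_n$ converges to $Z$ *at the usual rates*:

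$$
\begin{aligned}
\text{(a)}\quad&\mathfrak K(\Xi_nR_n,Z)\le Cn^{-1/6}\log n,\\
\text{(b)}\quad&\mathfrak F^\pi(\Xi_nR_n,Z)\le C|\pi|^{-1}n^{-1/4},\\
\text{(c)}\quad&\mathfrak J(\Xi_nR_n,Z)\le Cn^{-1/4}.
\end{aligned}
$$

Here $n\ge2$, and $C$ does not depend on $n$ or $\pi$. We prove the following.

**Theorem 1.** *For every integrable $r\ge0$ and every $n\ge1$, the Brownian motion $B$ can be constructed on an extension of the probability space of $\mathcal N$ so that*

$$
\mathbb E\|R_n-Z\|\le24\,\bigl(\gamma(T)/n\bigr)^{1/4}.
$$

Since $\Xi_n$ is a linear contraction, the same quantity bounds all three distances between $\Xi_nR_n$ and $\Xi_nZ$. To obtain (a)–(c) it remains only to compare $Z$ with its own interpolation. Put $\varepsilon_n=\mathbb E\|Z-\Xi_nZ\|$.

**Corollary 2.** *Let $r\ge0$ be integrable.*

1. *Bound (a) holds if and only if $\varepsilon_n=O(n^{-1/6}\log n)$. This is the case for all $r\in L^{3/2}$.*
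2. *Bound (b) holds if and only if $\varepsilon_n=O(n^{-1/4})$. This is the case for all $r\in L^2$.*
3. *Bound (c) always holds.*

In [1], (a) and (b) are stated for every positive integrable $r$. Both are false for $r(t)=t^{-3/4}$, as Section 4 shows. The reason is that interpolation does not commute with the time change. Thus the conditions in Corollary 2 belong to the statement, and are not a limitation of our method.

Sections 2 and 3 prove Theorem 1, and Section 4 deduces the corollary. The last two sections are supplements. Section 5 derives the Markov chain theorem of [1]. Section 6 shows that the same coupling attains the optimal order $n^{-1/2}\log n$.

### 1.2. Previous results and what is new

The proof in [1] rests on the quantitative Donsker theorems of Coutin and Decreusefond [5, 6] and on a finite-rank adaptation of [5]. These use Stein's method and Malliavin calculus.

The best known rate is older. The Komlós–Major–Tusnády (KMT) theorem [8], applied to Poisson processes and Markov chains by Kurtz [10], gives $n^{-1/2}\log n$ in Theorem 1. Quoting it, however, leaves all the work in the citation. The simplest proofs of KMT couplings that I know are these:

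- The classical proof [2, 13] establishes Tusnády's inequality by fine estimates of binomial tails. It then follows the errors through a recursion across dyadic scales.
- Chatterjee [4], for simple random walk, obtains binomial and hypergeometric couplings from the Schauder–Tychonoff theorem. He then runs an induction on bridges.
- Krishnapur [9] replaces the one-dimensional step of each proof by a combinatorial or Markov chain argument, and keeps the second step.

Skorokhod embedding gives only $n^{-1/4}\sqrt{\log n}$, which is not enough for (b). Indeed, a partition of mesh $T/2$ can be arbitrarily fine on $[0,T/2]$.

**What is new is the proof, not the rate.** It makes three simplifications.

1. The one-dimensional estimate is proved directly for the quantile transform, by one integration by parts and the AM–GM inequality.
2. That estimate is applied with the deterministic variance of a Poisson Haar coefficient. Each coefficient is then bounded on its own, with no recursion or induction across scales.
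3. The Haar basis of the whole half-line is used, so the total count needs no separate coupling.

Several ingredients are borrowed. The dyadic scheme is from [8]; see [13] for its Haar form. The smoothed quantile transform is that of Brown, Carter, Low and Zhang [3, (2.9)]. The kernel $\tau$ and the inequality in Lemma 3 are due to Chatterjee [4, Example 3 and Section 2], who proves the inequality for a non-explicit coupling. Related transport bounds are obtained by Ornstein–Uhlenbeck interpolation in [11, 12]. Fourth moments of dyadic coupling errors also appear in [7].

Apart from basic properties of Poisson and Gaussian processes, the proof of Theorem 1 uses only the completeness of the Haar basis and Doob's maximal inequality.

## 2. An integration by parts

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let $S$ be a sum of $m\ge0$ independent fair signs, and let $U$ be independent of $S$ and uniform on $(-1,1)$. Write $\Psi_m$ for the distribution function of $W=S+U$, and put

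$$
\xi=\Phi^{-1}(\Psi_m(W)),\qquad \tau=m-SU+\tfrac12(1-U^2)>0.
$$

Since $\Psi_m$ is continuous, $\xi$ is standard normal.

**Lemma 3.** *For every $\sigma>0$ and every even $p\ge2$,*

$$
\|W-\sigma\xi\|_p\le\frac{\sqrt{p-1}}{\sigma}\,\|\tau-\sigma^2\|_p.
$$

*Proof.* On $(-m-1,m+1)$, the variable $W$ has a positive step density $f$. It is given by $f(s+u)=\frac12\mathbb P(S=s)$, where $s$ is a possible value of $S$ and $|u|<1$. Regard $\tau$ and $\xi$ as functions of $w=s+u$.

On each step, $(\tau f)'=-wf$. The function $\tau f$ is continuous across the steps and vanishes at both ends, because

$$
(m-s)\,\mathbb P(S=s)=(m+s+2)\,\mathbb P(S=s+2).
$$

Differentiating $\Phi(\xi)=\Psi_m$ gives $\varphi(\xi)\xi'=f$, and hence $(\varphi(\xi))'=-\xi f$. Set

$$
\delta=w-\sigma\xi,\qquad H=\tau f-\sigma\varphi(\xi)=\Bigl(\tau-\frac{\sigma}{\xi'}\Bigr)f.
$$

Then $H$ is continuous, vanishes at both ends, and satisfies $H'=-\delta f$. Since $\xi'>0$, the AM–GM inequality gives

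$$
\delta'H=\Bigl(\tau+\sigma^2-\sigma\tau\xi'-\frac{\sigma}{\xi'}\Bigr)f\le(\sqrt\tau-\sigma)^2f.
$$

Integrate by parts and apply Hölder's inequality:

$$
\|\delta\|_p^p=-\int\delta^{p-1}H'=(p-1)\int\delta^{p-2}\,\delta'H
\le(p-1)\,\|\delta\|_p^{p-2}\,\|\sqrt\tau-\sigma\|_p^2 .
$$

There are no boundary terms. At distance $y$ from an endpoint we have $\delta=O(\sqrt{\log(1/y)})$, and hence $H=O(y\sqrt{\log(1/y)})$. Finally, $\|\delta\|_p<\infty$ and $|\sqrt\tau-\sigma|\le|\tau-\sigma^2|/\sigma$. ∎

## 3. The coupling

**Proposition 4.** *Let $N$ be a unit-rate Poisson process on $[0,\infty)$. On an extension of its probability space there is a Brownian motion $\beta$ such that $\mathcal E(t)=N(t)-t-\beta(t)$ satisfies*

$$
\Bigl\|\sup_{t\le L}|\mathcal E(t)|\Bigr\|_4\le24L^{1/4}\qquad\text{for all }L\ge0.
$$

*Proof.* We use twice that a Poisson variable of mean $\lambda$ has fourth central moment $\lambda+3\lambda^2$.

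**Construction.** Let $I$ range over the dyadic intervals $(k2^j,(k+1)2^j]$, with $j\in\mathbb Z$ and $k\ge0$. Let $a_I$ and $b_I$ count the points of $N$ in the left and right halves of $I$. Take independent uniform variables $U_I$ on $(-1,1)$, independent of $N$, and put

$$
m_I=a_I+b_I,\qquad S_I=a_I-b_I,\qquad \xi_I=\Phi^{-1}\bigl(\Psi_{m_I}(S_I+U_I)\bigr).
$$

Let $\mathcal G_j$ be generated by the $m_I$ with $|I|=2^j$ and the $U_I$ with $|I|>2^j$. Given $\mathcal G_j$, the pairs $(S_I,U_I)$ with $|I|=2^j$ are independent, and each is distributed as $(S,U)$ with $m=m_I$. So the $\xi_I$ with $|I|=2^j$ are independent standard normals, independent of $\mathcal G_j$. The $\xi_I$ with $|I|>2^j$ are $\mathcal G_j$-measurable. Hence all the $\xi_I$ are independent.

Let $h_I$ equal $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The functions $|I|^{-1/2}h_I$ form an orthonormal basis of $L^2(0,\infty)$. Thus

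$$
\mathbf 1_{(0,t]}=\sum_Ic_I(t)h_I,\qquad c_I(t)=\frac1{|I|}\int_0^th_I .
$$

Here $0\le c_I(t)\le\min(\frac12,t/|I|)$, and $c_I(t)=0$ unless $t$ is interior to $I$.

By Parseval's identity, the centred Gaussian process $\beta(t)=\sum_Ic_I(t)\sqrt{|I|}\,\xi_I$ has covariance $\min(s,t)$. Take its continuous version. By the Poisson isometry, $N(t)-t=\sum_Ic_I(t)S_I$. Both series converge in $L^2(\mathbb P)$, so

$$
\mathcal E(t)=\sum_Ic_I(t)\,e_I,\qquad e_I=S_I-\sqrt{|I|}\,\xi_I. \tag{2}
$$

**One coefficient.** Let $|I|=\ell\ge2$. The variable $\tau$ attached to $(m_I,S_I,U_I)$ satisfies

$$
\tau-\ell=(1-U_I)\bigl(a_I-\tfrac\ell2\bigr)+(1+U_I)\bigl(b_I-\tfrac\ell2\bigr)+\tfrac12(1-U_I^2).
$$

Each centred count has fourth moment $\ell/2+3\ell^2/4\le\ell^2$. Minkowski's inequality, conditionally on $U_I$, gives $\|\tau-\ell\|_4\le2\sqrt\ell+\frac12$.

Apply Lemma 3 conditionally on $m_I$, with $p=4$ and $\sigma=\sqrt\ell$, and average the fourth powers. Since $|U_I|\le1$,

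$$
\|e_I\|_4\le1+\sqrt3\,\Bigl(2+\frac1{2\sqrt\ell}\Bigr)\le6. \tag{3}
$$

**Summation.** For $\ell\le1$, Doob's inequality, applied separately to $N(t)-t$ and to $\beta$, gives

$$
\Bigl\|\sup_{s\le\ell}|\mathcal E(k+s)-\mathcal E(k)|\Bigr\|_4
\le\tfrac43\bigl((\ell+3\ell^2)^{1/4}+(3\ell^2)^{1/4}\bigr)\le4\ell^{1/4}. \tag{4}
$$

This settles the case $L\le1$.

Now let $L=2^J$ with $J\ge1$, and let $\omega_k$ be the supremum in (4) for $\ell=1$. At integer times, only intervals with $|I|\ge2$ contribute to (2). Hence

$$
\sup_{t\le L}|\mathcal E(t)|\le\max_{0\le k<L}\omega_k
+\frac12\max_{0<t\le L}\sum_{\substack{I\ni t\\2\le|I|\le L}}|e_I|
+\sum_{j>J}2^{J-j}\,|e_{(0,2^j]}|. \tag{5}
$$

In the middle term, bound the summand with $|I|=2^j$ by the maximum over the $L/2^j$ intervals of that length in $(0,L]$. A maximum of $M$ variables has $L^4$ norm at most $M^{1/4}$ times the largest of their norms. By (3) and (4), the right side of (5) therefore has $L^4$ norm at most

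$$
4L^{1/4}+3\sum_{j=1}^J(L/2^j)^{1/4}+6\le4L^{1/4}+16(L^{1/4}-1)+6\le20L^{1/4}.
$$

For general $L>1$, round up to a power of two and use $20\cdot2^{1/4}<24$. ∎

*Proof of Theorem 1.* Map the points $(s,z)$ of $\mathcal N$ with $z\le r(s)$ to $n\gamma(s)$. Their images form a unit-rate Poisson process $N$ on $[0,n\gamma(T)]$, which we extend independently to the half-line. Almost surely, $\sqrt n\,R_n(t)=N(n\gamma(t))-n\gamma(t)$ for all $t$. Apply Proposition 4 with $L=n\gamma(T)$, and set $B(u)=n^{-1/2}\beta(nu)$. ∎

## 4. Proof of Corollary 2

Let $v_i$ be the increment of $\gamma$ over the $i$-th cell of the grid.

**Sufficiency in parts 1 and 2.** By Theorem 1,

$$
\mathfrak F^\pi(\Xi_nR_n,Z)\le\mathfrak K(\Xi_nR_n,Z)\le24\bigl(\gamma(T)/n\bigr)^{1/4}+\varepsilon_n .
$$

Since $|\pi|\le T$, the stated conditions imply (a) and (b).

On each cell, $|Z-\Xi_nZ|$ is at most the oscillation of $Z$ on that cell. Brownian scaling and Hölder's inequality give, for $q\ge1$,

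$$
\varepsilon_n^{2q}\le C_q\sum_iv_i^q\le C_q(T/n)^{q-1}\int_0^Tr^q. \tag{6}
$$

Taking $q=3/2$ gives $\varepsilon_n=O(n^{-1/6})$. Taking $q=2$ gives $\varepsilon_n=O(n^{-1/4})$. As $\mathfrak J\le\mathfrak K$, this already proves (a)–(c) for all $r\in L^2$. The rest of this section is needed only for more singular $r$.

**Necessity in parts 1 and 2.** The functional $\frac12\|x-\Xi_nx\|$ is $1$-Lipschitz and vanishes at $\Xi_nR_n$. So $\mathfrak K(\Xi_nR_n,Z)\ge\varepsilon_n/2$, which proves part 1. (It also shows that the constant must depend on $r$ as well as on $T$.)

For part 2, cut $[0,T]$ at a grid point into two pieces of length at least $T/3$. Let $\pi$ refine the grid on one piece and leave the other undivided, so that $|\pi|\ge T/3$. Apply (b) to $\frac12\max_{t\in\pi}|x(t)-\Xi_nx(t)|$, and let the refinement become dense. Doing this for both pieces gives $\varepsilon_n=O(n^{-1/4})$.

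For the counterexample, note that $(Z-\Xi_nZ)(T/2n)$ is centred normal with variance $\gamma(T/n)/4$. If $r(t)=t^{-3/4}$, then $\varepsilon_n\ge cn^{-1/8}$, so (a) and (b) both fail.

**Part 3.** Put $Y=\Xi_nZ$. By Theorem 1, it suffices to show that $\mathfrak J(Y,Z)=O(n^{-1/2})$. We use a discrete form of Landau's inequality.

Let $F$ be a test functional for $\mathfrak J$, and write $\Delta_gF(x)=F(x+g)-F(x)$. Integrating (1) twice in the direction $h$ gives

$$
|\Delta_h\Delta_h\Delta_gF(x)|\le\|g\|\,|h|_2^2
$$

for Cameron–Martin $g,h$ and Wiener-almost every $x$. By density and the continuity of $F$, this holds for all continuous $x,g,h$ vanishing at $0$.

Take $h=Z-Y$ and $g=Z+Y$, and put $\chi(j)=\Delta_gF(-Z+jh)$. Then $|\chi|\le\|g\|$, and the second differences of $\chi$ are bounded by $\|g\|\,|h|_2^2$. Comparing $\chi(M)-\chi(0)$ with $M(\chi(1)-\chi(0))$ gives

$$
|\chi(1)-\chi(0)|\le\|g\|\Bigl(\frac2M+\frac{M-1}2|h|_2^2\Bigr)\le2\|g\|\,|h|_2
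\qquad\text{for }M=\lceil2/|h|_2\rceil .
$$

The final bound is trivial if $h=0$.

Now $\chi(1)-\chi(0)=F(Z)+F(-Z)-F(Y)-F(-Y)$. By symmetry, its mean is $2(\mathbb EF(Z)-\mathbb EF(Y))$. Doob's inequality gives $\mathbb E\|g\|^2\le16\gamma(T)$. Also $\mathbb Eh(t)^2\le v_i$ on the $i$-th cell, so $\mathbb E|h|_2^2\le T\gamma(T)/n$. By Cauchy–Schwarz, $\mathfrak J(Y,Z)\le4\gamma(T)\sqrt{T/n}$. ∎

## 5. Supplement: Markov chains

We deduce Theorem 5.2 of [1], using the same reduction to deterministic rates as in that paper.

Let $\mathcal N_k$ be finitely many independent Poisson measures of intensity $n\,ds\,dz$, and let $\zeta_k\in\mathbb R^d$. With $X_n(0)$ independent of these measures, let

$$
X_n(t)=X_n(0)+\frac1n\sum_k\zeta_k\int_0^t\!\!\int_0^\infty\mathbf 1_{\{z\le r_k(s,X_n(s-))\}}\,\mathcal N_k(ds,dz).
$$

(The scaling exponents $\alpha_k$ of [1] disappear on rescaling $z$.) Let $\Lambda$ solve $\Lambda'=\sum_k\zeta_kr_k(t,\Lambda)$, and put $V_n=\sqrt n\,(X_n-\Lambda)$.

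As in [1], assume that the $r_k\ge0$ are Lipschitz in space, uniformly in time, and that $\mathbb E\sup_tr_k(t,X_n(t))$ and $\mathbb E|V_n(0)|$ are bounded in $n$. In particular, $r_k(t,\Lambda(t))$ is bounded. Given bounded measurable $L_k:[0,T]\to\mathbb R^d$, define $\rho_{n,k}$ and $Q_n$ by

$$
\sqrt n\,\bigl(r_k(t,X_n)-r_k(t,\Lambda)\bigr)=\langle L_k,V_n\rangle+\rho_{n,k},
\qquad Q_n(t)=V_n(0)+\sum_k\zeta_k\int_0^t\rho_{n,k}.
$$

Let $\Theta x$ be the solution $y$ of $y(t)=x(t)+\sum_k\zeta_k\int_0^t\langle L_k,y\rangle\,ds$. By Gronwall's lemma, $\Theta$ is a bounded linear map. Finally, for independent Brownian motions $B_k$, put

$$
G(t)=\sum_k\zeta_k\,B_k\Bigl(\int_0^tr_k(s,\Lambda(s))\,ds\Bigr).
$$

**Theorem 5.** *Under these assumptions,* $\ \mathfrak K(\Xi_nV_n,\Theta G)\le C\bigl(n^{-1/4}+\mathbb E\|Q_n\|\bigr)$.

*Proof.* Let $M_n$ be $\sqrt n$ times the compensated jump term of $X_n$. Let $M_n^\Lambda$ be the same stochastic integral with $\Lambda$ in place of $X_n$. Then $V_n=\Theta(Q_n+M_n)$.

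Doob's inequality gives $\mathbb E\|M_n\|^2\le C$, and Gronwall's lemma gives $\|V_n\|\le C(|V_n(0)|+\|M_n\|)$. By Doob's inequality again,

$$
\mathbb E\|M_n-M_n^\Lambda\|^2\le C\sum_k\mathbb E\int_0^T|r_k(s,X_n)-r_k(s,\Lambda)|\,ds\le Cn^{-1/2}.
$$

Theorem 1, applied independently to each $\mathcal N_k$, gives $\mathbb E\|M_n^\Lambda-G\|\le Cn^{-1/4}$. Hence $\mathbb E\|V_n-\Theta(G+Q_n)\|\le Cn^{-1/4}$.

The path $\Theta G-G$ is Lipschitz with constant $C\|G\|$. So (6) with $q=2$ gives $\mathbb E\|\Theta G-\Xi_n\Theta G\|\le Cn^{-1/4}$, and the theorem follows. ∎

All three usual rates therefore hold when $\mathbb E\|Q_n\|=O(n^{-1/4})$. For example, suppose the $r_k$ have uniformly Lipschitz spatial gradients on a convex set containing the paths, and take $L_k=\nabla r_k(t,\Lambda)$. Then

$$
|\rho_{n,k}|\le C\min\bigl(|V_n|,\,n^{-1/2}|V_n|^2\bigr)\le C\bigl(|V_n(0)|+n^{-1/2}\|M_n\|^2\bigr),
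$$

so it suffices that $\mathbb E|V_n(0)|=O(n^{-1/4})$.

The statement in [1] omits the term $\mathbb E\|Q_n\|$ and assumes only $\mathbb E\|\rho_{n,k}\|\to0$. The term cannot be dropped. Take $d=1$, $\zeta_1=1$, $\zeta_2=-1$, and

$$
r_1(x)=1+\min(|x|,1)^{5/4},\qquad r_2=1,\qquad X_n(0)=0,\quad\Lambda=0,\quad L_k=0.
$$

Then $\rho_{n,2}=0$ and $\rho_{n,1}=\min(n^{-1/8}|V_n|^{5/4},\sqrt n)$. So $\mathbb E\|\rho_{n,1}\|\to0$, and $V_n$ converges in law to $G$. By Fatou's lemma, $\mathbb EV_n(T)=\int_0^T\mathbb E\rho_{n,1}\ge cn^{-1/8}$ for large $n$. Since $\mathbb EG(T)=0$, the functional $x\mapsto x(T)$ violates all three rates.

## 6. Supplement: the optimal rate

Adding the usual KMT recursion across scales to Lemma 3 recovers the logarithmic bound in expectation.

**Theorem 6.** *The coupling of Proposition 4 satisfies $\mathbb E\sup_{t\le L}|\mathcal E(t)|\le C\log(2+L)$. If $\gamma(T)>0$, then $\mathfrak K(R_n,Z)$ is of exact order $n^{-1/2}\log n$ as $n\to\infty$.*

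*Proof.* In the setting of Section 2, put

$$
\eta=|S-\sqrt m\,\xi|+\xi^2+S^2/m,\qquad\text{with }0/0=0.
$$

For even $p$ we have $\|\xi\|_p\le\sqrt p$. Also $\|S\|_p\le\sqrt{pm}$, since the even moments of a sign are at most those of a standard normal.

If $m\ge1$, Lemma 3 with $\sigma=\sqrt m$ and the bound $|\tau-m|\le|S|+\frac12$ give

$$
\|S-\sqrt m\,\xi\|_p\le1+\sqrt p\,\bigl(\sqrt p+\tfrac12\bigr)\le2p.
$$

This is trivial for $m=0$. Hence $\|\eta\|_p\le6p$. Expanding $\cosh(c\eta)$ in series gives $\mathbb Ee^{c\eta}\le3$ for an absolute constant $c>0$.

We may assume $L=2^J$ with $J\ge1$. In (5), the last term has mean at most $6$. The first has mean $O(J)$, because the $\omega_k$ have uniformly bounded exponential moments.

For the middle term, fix $t\in(0,L]$. Index by $j=1,\dots,J$ the variables attached to the dyadic interval of length $2^j$ containing $t$. Put $\Sigma(t)=\sum_j\eta_j$ and $u_j=|\sqrt{m_j}-2^{j/2}|$. Then $|e_j|\le\eta_j+u_j^2$. Since $2m_{j-1}=m_j\pm S_j$,

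$$
u_{j-1}^2\le\tfrac12\bigl(u_j+\sqrt{\eta_j}\bigr)^2\le\tfrac34u_j^2+\tfrac32\eta_j .
$$

Summing gives $\sum_ju_j^2\le4u_J^2+6\Sigma(t)$, and so

$$
\sum_j|e_j|\le4u_J^2+7\Sigma(t).
$$

The variable $u_J$ does not depend on $t$, and $\mathbb Eu_J^2\le\mathbb E(N(L)-L)^2/L=1$. Conditioning successively on $\mathcal G_1,\dots,\mathcal G_J$ gives $\mathbb Ee^{c\Sigma(t)}\le3^J$. There are at most $2^J$ distinct variables $\Sigma(t)$. Jensen's inequality therefore gives $\mathbb E\max_t\Sigma(t)\le c^{-1}J\log6$. This proves both upper bounds.

The lower bound is the classical comparison of increments over windows of logarithmic length. Put $L=n\gamma(T)$ and $\ell=\frac12\log L$. Choose $t_i$ with $n\gamma(t_i)=i\ell$ for $0\le i\le L/\ell$. The functional

$$
F(x)=\tfrac12\max_i\bigl(x(t_{i-1})-x(t_i)\bigr)
$$

is $1$-Lipschitz. Counts are nonnegative, so $F(R_n)\le\ell/(2\sqrt n)$. The expected maximum of $M$ independent standard normals is asymptotic to $\sqrt{2\log M}$, so $\mathbb EF(Z)\sim\ell/\sqrt n$. Thus $\mathfrak K(R_n,Z)\ge(\frac14-o(1))\,n^{-1/2}\log n$. ∎

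## References

1. E. Besançon, L. Coutin, L. Decreusefond, P. Moyal, *Diffusive limits of Lipschitz functionals of Poisson measures*, Ann. Appl. Probab. 34 (2024), 555–584. Statements and numbering above refer to arXiv:2107.05339 (July 2021).
2. J. Bretagnolle, P. Massart, *Hungarian constructions from the nonasymptotic viewpoint*, Ann. Probab. 17 (1989), 239–256.
3. L. D. Brown, A. V. Carter, M. G. Low, C.-H. Zhang, *Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift*, Ann. Statist. 32 (2004), 2074–2097.
4. S. Chatterjee, *A new approach to strong embeddings*, Probab. Theory Related Fields 152 (2012), 231–264; arXiv:0711.0501.
5. L. Coutin, L. Decreusefond, *Donsker's theorem in Wasserstein-1 distance*, Electron. Commun. Probab. 25 (2020); arXiv:1904.07045.
6. L. Coutin, L. Decreusefond, *Stein's method for rough paths*, Potential Anal. (2020); arXiv:1707.01269.
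7. X. Fang, Z.-Y. Su, J. Wang, X. Wang, *Sharp fourth-moment Wasserstein CLT bounds*, arXiv:2610.35354 (2026).
8. J. Komlós, P. Major, G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF. I, II*, Z. Wahrsch. Verw. Gebiete 32 (1975), 111–131, and 34 (1976), 33–58.
9. M. Krishnapur, *One idea and two proofs of the KMT theorems*, arXiv:2008.03287 (2020).
10. T. G. Kurtz, *Strong approximation theorems for density dependent Markov chains*, Stochastic Process. Appl. 6 (1978), 223–240.
11. S. Laha, M. Austern, *A novel transport divergence with applications to strong coupling inequalities and efficient concentration inequalities*, arXiv:2612.04286 (2026).
12. M. Ledoux, I. Nourdin, G. Peccati, *Stein's method, logarithmic Sobolev and transport inequalities*, Geom. Funct. Anal. 25 (2015), 256–306.
13. D. Pollard, *A User's Guide to Measure Theoretic Probability*, Cambridge University Press, 2002, Chapter 10 and Appendix D.
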